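\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{prop}[theorem]{\bf Proposition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Lb}{\Lambda}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\noi}{\noindent}

\begin{document}

\title{The number of minimal vectors in a lattice basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are extreme lattices of dimension~$n$, generated by their
minimal vectors, in which every basis contains only $O(\log n)$ minimal
vectors. This order is optimal: for large~$n$, every well rounded lattice has
a basis with more than $2\log_2n-2$ minimal vectors. For vectors of norm at
most $K$ times the minimum, the worst case among lattices generated by their
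minimal vectors is $K^{(2+o(1))K}\log n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Conway and Sloane \cite{cs} discovered that the minimal vectors of a lattice
may generate it without containing a basis. After the work of Martinet
\cite{m07} on dimensions $n\le8$, Martinet and Sch\"urmann \cite{ms} showed
that this happens exactly in the dimensions $n\ge10$; see \cite{bh,fhn} for
recent accounts. Related examples, in which the shortest bases avoid the
shortest vectors, can be found in \cite{ers,reg}.

In the $10$-dimensional example of \cite{ms} the failure is as small as it
can be, since nine of the minimal vectors still belong to a common basis.
Here we determine how large the failure can be. It turns out to be almost
total, even for lattices which are local maxima of the packing density, and
even if one accepts vectors much longer than the minimal ones.

We use the terminology of \cite{m03}. In particular the norm of $x$ is
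$N(x)=x\cdot x$, and a lattice is {\em well rounded} if its minimal vectors
span the ambient space. For an integer $K\ge1$, let $b_K(\Lb)$ be the largest
number of vectors of norm at most $K\min\Lb$ in a basis of the lattice~$\Lb$.
Thus an $n$-dimensional lattice has a basis of minimal vectors if and only if
$b_1(\Lb)=n$. Let $p_1=3,\ p_2=5,\dots$ be the odd primes, and set
$P_K=p_1\cdots p_K$.

\begin{theorem}\label{thm:main}
Let $K\ge1$, and let $n$ be sufficiently large in terms of~$K$. Every
$n$-dimensional lattice $\Lb$ which is generated by its minimal vectors
satisfies
$$b_K(\Lb)\ \ge\ \frac{P_K^2}{10\log_2P_K}\,\log_2n\,.$$
There is an extreme (hence perfect) $n$-dimensional lattice~$\Lb$, generated
by its minimal vectors, with
$$b_K(\Lb)\ \le\ 640\,(K+1)^3\,p_{K+1}^4\,P_K^2\,\log_2n\,.$$
\end{theorem}

The quotient of the two bounds is at most polynomial in~$K$. By the prime
number theorem, both coefficients of $\log_2n$ are $K^{(2+o(1))K}$ as
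$K\to\infty$.

If $\Lb$ is only assumed to be well rounded, a coefficient linear in~$K$ is
possible (Section~\ref{sec:wr}). For this larger class and $K=1$ we obtain
the answer up to an additive constant.

\begin{theorem}\label{thm:wr}
For all sufficiently large~$n$, the least value of $b_1(\Lb)$ on well rounded
lattices of dimension~$n$ differs from $2\log_2n$ by at most~$2$.
\end{theorem}

Another way to measure the failure is through the {\em Minkowskian
sublattices} $\Lb'\subset\Lb$, those generated by $n$ independent minimal
vectors, which are classified for $n\le9$ in \cite{m01,kms}. Hadamard's
inequality gives the classical bound
$[\Lb:\Lb']\le\gamma_n^{n/2}\le n^{n/2}$, where $\gamma_n$ is Hermite's
constant. In our examples even the {\em smallest} index can be as large as
$n^{(1/2-o(1))n}$.

\begin{theorem}\label{thm:index}
There is a constant $c>0$ such that, in every sufficiently large
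dimension~$n$, there is an extreme lattice~$\Lb$, generated by its minimal
vectors, all of whose Minkowskian sublattices satisfy
$$[\Lb:\Lb']\ \ge\ \Bigl(\frac{c\sqrt n}{(\log n)^5}\Bigr)^{n}.$$
\end{theorem}

For the lower bounds on $b_K$ we start from a system of short vectors which
belongs to a basis and cannot be enlarged. Each further short vector is then
obstructed by some prime. In Section~\ref{sec:primitive} we bound the number
of independent vectors which a prime can obstruct. In the situation of
Theorem~\ref{thm:wr} only the prime~$2$ matters, and we conclude in
Section~\ref{sec:wr} by counting classes modulo~$2$. When the minimal vectors
generate the lattice, at least $K+1$ primes have to take part; this gives the
lower bound of Theorem~\ref{thm:main} in Section~\ref{sec:generated}.

The examples go back to the idea of Conway and Sloane of letting different
primes obstruct different systems of minimal vectors. In
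Section~\ref{sec:aux} we attach to each odd prime an auxiliary lattice of
dimension $O(\log n)$. In Section~\ref{sec:examples} we use these lattices to
enlarge the root lattice~$D_n$, which completes the proofs of
Theorems~\ref{thm:main} and~\ref{thm:index}. No computer calculation and no
classification is used.

\section{Maximal primitive systems}\label{sec:primitive}

A system of vectors of $\Lb$ is {\em primitive} if it is part of a basis. In
this section $\Lb$ has minimum~$1$. We fix $K\ge1$ and a primitive system of
vectors of norm at most~$K$ which is maximal for inclusion. We denote by
$k\ge1$ its cardinality and by $M$ the sublattice it generates. The group
$\Lb/M$ is free, and $b_K(\Lb)\ge k$.

\begin{lemma}\label{lem:prime}
Every $v\in\Lb$ with $N(v)\le K$ lies in $M+p\Lb$ for some prime~$p$.
\end{lemma}

\begin{proof}
Otherwise the image of $v$ is part of a basis of $\Lb/M$, and $v$ can be added
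to the system.
\end{proof}

The next lemma deals with one modulus at a time. The inequality in its proof
is the simplex bound of Rankin \cite{ran}.

\begin{lemma}\label{lem:small}
Let $q\ge2$ and $h,\nu\ge1$ be integers with $2h\nu\le q^2-1$. If $M+q\Lb$
contains $d$ independent vectors of norm at most~$\nu$, then
$$d\le h\,q^{(k+2)/h}.$$
\end{lemma}

\begin{proof}
We may assume that $d\ge h$. For any $h$ of the given vectors, the mean norm
of their $2^h$ signed sums is at most $h\nu$. Choose one signed sum of norm at
most $h\nu$. By independence we obtain $\binom dh$ distinct vectors. They lie
in $M+q\Lb$, hence in at most $q^k$ classes modulo~$q\Lb$. If $w_1,\dots,w_L$
are those in one class, then
$$\binom L2q^2\le\sum_{i<j}N(w_i-w_j)
=L\sum_iN(w_i)-N\Bigl(\sum_iw_i\Bigr)\le L^2h\nu\,.$$
Hence $L(q^2-2h\nu)\le q^2$, so that $L\le q^2$. We conclude that
$(d/h)^h\le\binom dh\le q^{k+2}$.
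\end{proof}

All the large primes can be treated together.

\begin{lemma}\label{lem:large}
Let $v_1,\dots,v_d$ have norm at most $K$ and be independent modulo $\R M$.
Suppose that $v_i\in M+q_i\Lb$ with integers $q_i\ge4k\sqrt K$. Then
$d\le2k\sqrt{kK}$.
\end{lemma}

\begin{proof}
We may assume that $d\ge k$. Write $v_i=m_i+q_iu_i$ with $m_i\in M$ and
$u_i\in\Lb$. The component of $u_i$ orthogonal to $\R M$ has length at most
$1/(4k)$.

For each $k$-element set $I\subset\{1,\dots,d\}$ put $u_I=\sum_{i\in I}u_i$.
The vectors $u_I+m$, with $m\in M$, are pairwise distinct elements of~$\Lb$.
Their components orthogonal to $\R M$ differ by vectors of length at
most~$1/2$. Their projections to $\R M$ are therefore at mutual distance at
least $\sqrt3/2$.

It follows that parallel open cubes of side $\sqrt{3/(4k)}$ centered at these
projections are disjoint. The torus $\R M/M$ has volume at most $K^{k/2}$ by
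Hadamard's inequality. Hence $(d/k)^k\le\binom dk\le(4kK/3)^{k/2}$.
\end{proof}

For an integer $z\ge2$, let $V_z$ be the real span of $M$ and of all vectors
of norm at most~$K$ which lie in $M+p\Lb$ for some prime $p>z$. By
Lemma~\ref{lem:prime}, for $v\in\Lb$ we have
\begin{equation}\label{eqn:outside}
N(v)\le K,\ v\notin V_z\quad\Longrightarrow\quad
v\in M+p\Lb\ \text{ for some prime }p\le z\,.
\end{equation}
Suppose that for each prime $p>z$ we are given an integer $h_p\ge1$ with
$2h_pK\le p^2-1$. Extract a basis of $V_z/\R M$ from the spanning vectors, and
assign a prime $p>z$ to each of its members. Lemmas~\ref{lem:small}
and~\ref{lem:large} then give
\begin{equation}\label{eqn:dim}
\dim V_z\le k+2k\sqrt{kK}+\sum_{z<p<4k\sqrt K}h_p\,p^{(k+2)/h_p}.
\end{equation}

\section{Well rounded lattices}\label{sec:wr}

\subsection*{Proof of the lower bound in Theorem~\ref{thm:wr}}
Let $\Lb$ be well rounded of minimum~$1$, and use the notation of
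Section~\ref{sec:primitive} with $K=1$. We may assume that $k\le2\log_2n$.

Take $z=2$ and $h_p=p+1$. For every odd prime $p$ we have $2(p+1)\le p^2-1$
and $p^{1/(p+1)}\le3^{1/4}$. Since $3^{k/4}\le n^{0.8}$,
inequality~\eqref{eqn:dim} gives $\dim V_2=O(n^{0.8}\log^2n)$. So there are
$m=n-o(n)$ minimal vectors $e_1,\dots,e_m$ which are independent
modulo~$V_2$. By \eqref{eqn:outside}, every minimal vector in their real span
lies in $M+2\Lb$.

Two minimal vectors $u,v$ which are congruent modulo $2\Lb$ satisfy
$u=\pm v$, because the norms of the lattice vectors $(u\pm v)/2$ add up
to~$1$. The group $G=(M+2\Lb)/2\Lb$ has order~$2^k$. Thus $M+2\Lb$ contains at
most $2^k$ pairs of minimal vectors.

Let $Q$ be the number of $4$-element sets $\{a,b,c,d\}$ of subscripts with
$e_a+e_b+e_c+e_d\in2\Lb$. For such a set, the eight vectors
$$\frac{e_a\pm e_b\pm e_c\pm e_d}2$$
are non-zero vectors of $\Lb$ of mean norm~$1$, so all of them are minimal.
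Different sets give different pairs of minimal vectors. Hence $8Q\le2^k$.

For $\sigma\in G$, let $r_\sigma$ be the number of pairs $\{a,b\}$ for which
$e_a+e_b$ has class~$\sigma$. The $e_i$ have distinct classes, so two
different pairs with the same class are disjoint. Therefore
$\sum_\sigma\binom{r_\sigma}2=3Q$. Since $r\le1+\binom r2$ for every integer
$r\ge0$, we obtain
$$\binom m2=\sum_{\sigma\in G}r_\sigma\le2^k+3Q\le\frac{11}8\,2^k.$$
Thus $2^k\ge(\frac4{11}-o(1))\,n^2$, and $k>2\log_2n-2$ for large~$n$. \qed

\subsection*{Proof of the upper bound in Theorem~\ref{thm:wr}}
Here we allow any $K\ge1$. By shortening a BCH code \cite[Chapter~9]{mws} one
obtains a binary linear code $C$ of length~$n$, without non-zero words of
weight at most~$4K$, and of codimension at most
$$2K\lceil\log_2(n+1)\rceil\le2K(\log_2n+1)\,.$$
Let $\Lb$ consist of the vectors $x/2$, where $x\in\Z^n$ reduces modulo~$2$
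to a word of~$C$. The vectors of $\Lb\smallsetminus\Z^n$ have norm larger
than~$K$. So $\Lb$ is well rounded of minimum~$1$, and its vectors of norm at
most $K$ lie in~$\Z^n$.

The image of $\Z^n$ in $\Lb/2\Lb$ is isomorphic to $\F_2^n/C$, while the
vectors of a basis of $\Lb$ are independent modulo~$2\Lb$. Hence
$$b_K(\Lb)\le2K(\log_2n+1)\,.$$
The case $K=1$ completes the proof of Theorem~\ref{thm:wr}. \qed

\section{Lattices generated by their minimal vectors}\label{sec:generated}

In this section we prove the lower bound of Theorem~\ref{thm:main}. Let $\Lb$
have minimum~$1$ and be generated by its minimal vectors. We keep the notation
of Section~\ref{sec:primitive}, set
$$C=\frac{P_K^2}{10\log_2P_K}\,,$$
and assume that $k\le C\log_2n$. We shall reach a contradiction for large~$n$.
All implied constants depend only on~$K$.

\subsection*{Removing the large primes}
Put $h_p=\lceil2C\log_2p\rceil$, and choose $z\ge2$, depending only on~$K$,
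such that $2h_pK\le p^2-1$ for all $p>z$. We have
$$p^{(k+2)/h_p}\le2^{(k+2)/(2C)}=O(\sqrt n)\,.$$
By \eqref{eqn:dim}, the space $V=V_z$ has dimension $O(\sqrt n\log^2n)$. We may
thus assume that $\dim V\le n/2$.

\subsection*{Homogeneous sets of minimal vectors}
Set $\delta=2^{-K-1}/z$. Given a prime $q\le z$, we call a finite non-empty
set $X\subset\Lb$ {\em $q$-constant} if it lies in one coset of $M+q\Lb$. We
call it {\em $q$-spread} if every coset of $M+q\Lb$ contains at most
$\delta\abs X$ of its elements.

\begin{lemma}\label{lem:homog}
If $n$ is large, then for each prime $p\le z$ there is a set $X$ of at least
$\delta^zn/2$ minimal vectors, independent modulo~$V$, which is $p$-spread,
and which is $q$-constant or $q$-spread for every prime $q\le z$.
\end{lemma}

\begin{proof}
The group $\overline\Lb=\Lb/(\Lb\cap V)$ is free of rank at least $n/2$, and it
is generated by the images of the minimal vectors. So there is a set $X$ of
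minimal vectors whose images form a basis of $\overline\Lb/p\overline\Lb$.
These vectors are independent modulo~$V$ and pairwise incongruent modulo
$M+p\Lb$.

If for some prime $q\le z$ the set $X$ is neither $q$-constant nor $q$-spread,
replace it by its largest intersection with a coset of $M+q\Lb$. This keeps a
proportion at least $\delta$ of its elements, and the set is $q$-constant from
then on. The process stops after at most $z$ steps. For large $n$ the final
set has at least two elements. It is therefore not $p$-constant, hence it is
$p$-spread.
\end{proof}

Among the sets given by the lemma, choose a minimal family $X_1,\dots,X_a$
such that for every prime $q\le z$ some $X_i$ is $q$-spread.

\begin{lemma}\label{lem:many}
For large $n$ we have $a\ge K+1$.
\end{lemma}

\begin{proof}
Suppose that $a\le K$. Choose $g_i\in X_i$ uniformly and independently, and
consider $w=\pm g_1\pm\dots\pm g_a$ for a fixed choice of signs.

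For a prime $q\le z$, take $i$ such that $X_i$ is $q$-spread. By fixing all the
vectors except $g_i$, we see that $w\in M+q\Lb$ with probability at
most~$\delta$. In the same way, $w\in V$ with probability at most
$1/\abs{X_1}$.

For large $n$ we have $2^K(z\delta+1/\abs{X_1})<1$. So we can choose the $g_i$
such that none of these events occurs, for any choice of signs. For some
choice of signs we have $N(w)\le a\le K$, and this
contradicts~\eqref{eqn:outside}.
\end{proof}

\subsection*{End of the proof}
By minimality of the family, there is for each $i$ a prime $q_i\le z$ such that
$X_i$ is the only $q_i$-spread set among $X_1,\dots,X_a$. These primes are
distinct, and we number the sets so that $q_1$ is the smallest. Then
$Q=q_2\cdots q_{K+1}$ is a product of $K$ distinct odd primes, and
$P_K\le Q\le z^K$.

The set $X_1$ is $q_i$-constant for every $i\ge2$. Since $\Lb/M$ is free,
$X_1$ lies in one coset of $M+Q\Lb$. Fix $g_0\in X_1$. The differences $g-g_0$,
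for $g\in X_1\smallsetminus\{g_0\}$, are independent vectors of $M+Q\Lb$. They
have norm at most~$3$, because $\abs{g\cdot g_0}\le1/2$.

We apply Lemma~\ref{lem:small} with $q=Q$, $\nu=3$ and
$h=\lfloor(Q^2-1)/6\rfloor$. As $Q\ge3$ is odd, we have $h\ge Q^2/9$. The
function $(\log x)/x^2$ decreases for $x\ge3$, so that
$$\frac{k\log_2Q}h\le\frac{9\,C\log_2P_K}{P_K^2}\,\log_2n=0.9\log_2n\,.$$
The lemma thus gives $\abs{X_1}=O(n^{0.9})$, whereas
$\abs{X_1}\ge\delta^zn/2$. This contradiction proves the first assertion of
Theorem~\ref{thm:main}. \qed

\medskip
\noi{\bf Remark.} Both lower bounds were proved for an arbitrary maximal
primitive system. They are therefore reached by the greedy procedure, whatever
choices are made.

\section{Auxiliary lattices of small dimension}\label{sec:aux}

Our examples will contain vectors whose first block of coordinates is $e_j/p$,
where $e_j$ is a unit vector. To raise their norm to exactly~$2$ we attach to
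them vectors $h_j$ taken from a space of small dimension. The following
proposition provides these vectors.

\begin{prop}\label{prop:aux}
Let $p$ be an odd prime, and let $s\ge p^2$ and $n\ge2$ be integers with
$n\ge320\,p^2s\log_2n$. There are an integer $r\le320\,p^2s\log_2n$, a lattice
$F$ with $\Z^r\subset F\subset\Q^r$, and vectors $h_1,\dots,h_n\in\frac1pF$
whose coordinates have odd denominators, such that:
\begin{enumerate}
\item[(a)] the vectors of $F\smallsetminus\Z^r$ have norm larger than~$2$;
\item[(b)] $N(h_j)=2-1/p^2$, and $h_j$ is a shortest vector of $h_j+F$;
\item[(c)] if at least one and at most $s$ of the integers $c_1,\dots,c_n$ are
prime to~$p$, then all vectors of $\sum_jc_jh_j+F$ have norm larger than
$2-2/p^2$.
\end{enumerate}
\end{prop}

The proof uses averaging over linear codes, as in \cite{loe}. The device of
removing the short vectors of a lattice by random congruences, while keeping
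many vectors of a prescribed norm, is known as sparsification; see \cite{bhls}
and the references given there.

\begin{proof}
By Bertrand's postulate there is a prime $\ell$, necessarily odd, with
$20s\log_2n\le\ell^2\le80s\log_2n$. Set
$$t=(2p^2-1)\,\ell^2,\qquad r=2t\,.$$
Then $r\le320\,p^2s\log_2n\le n$. We shall use the sets
$$Y=\{y\in\Z^r\mid N(y)\le t-\ell^2\},\qquad
Z=\{\zeta\in\Z^r\mid N(\zeta)\le8p^2\}\,.$$
Each element of $Z$ is a sum of $8p^2$ integral vectors of norm at most~$1$.
Hence $\abs Z\le(2r+1)^{8p^2}\le n^{16s}$. Since $16$, $\ell$ and $p$ are at
most~$n$, we get
\begin{equation}\label{eqn:room}
16\,\ell\,(pn)^s\abs Z\le n^{18s+2}\le2^{\ell^2}.
\end{equation}

\smallskip\noi\underline{Vectors of norm $t$}.
Let $A(i)$ be the number of vectors of norm $i$ in~$\Z^r$. For $i<t$, such a
vector has more than $t$ zero coordinates. Replacing one of them by $\pm1$
gives a vector of norm $i+1$, and each vector is obtained in this way at most
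$i+1\le t$ times. Hence $A(i+1)\ge2A(i)$ for $i<t$. It follows that
$$A(t)\ge2^{\ell^2}A(t-\ell^2)\ge2^{\ell^2-1}\abs Y\,.$$

Let $U$ be the set of vectors of norm $t$ in $\Z^r$ which are not congruent
modulo~$\ell$ to an integral multiple of an element of~$Y$. Two vectors of
norm~$t$ in the same class modulo~$\ell$ differ by an element of $\ell Z$. So
each class contains at most $\abs Z$ of them, and \eqref{eqn:room} gives
$$\abs U\ge A(t)-\ell\,\abs Y\,\abs Z\ge2^{\ell^2-2}\abs Y\,.$$
All coordinates of a vector $u\in U$ have absolute value less than~$\ell$.
Indeed, otherwise a change of one coordinate by $\pm\ell$ would lower the norm
by at least $\ell^2$, and $u$ would be congruent to an element of~$Y$.

\smallskip\noi\underline{A random sublattice}.
Choose the integer $a$ with $2\abs Y\le\ell^a<2\ell\abs Y$. Let $\Gamma$ be the
kernel of a uniformly chosen homomorphism $\Z^r\to\F_\ell^a$. We call $\Gamma$
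{\em good} if $\Gamma\cap Y\subset\ell\Z^r$.

A vector $u\in U$ is non-zero modulo~$\ell$, so it lies in $\Gamma$ with
probability $\ell^{-a}$. If $y\in Y\smallsetminus\ell\Z^r$, then $u$ and $y$
are independent modulo~$\ell$, so both lie in $\Gamma$ with
probability~$\ell^{-2a}$. The probability that $\Gamma$ is good and contains
$u$ is therefore at least $\ell^{-a}-\abs Y\ell^{-2a}\ge\ell^{-a}/2$. Summing
over~$u$, we find a good $\Gamma$ with
\begin{equation}\label{eqn:supply}
\abs{U\cap\Gamma}\ge\frac{\abs U}{2\ell^a}>\frac{2^{\ell^2}}{16\,\ell}
\ge(pn)^s\abs Z\,.
\end{equation}

Every $u\in U\cap\Gamma$ is the unique shortest vector of $u+p\Gamma$. To see
this, let $\gamma\in\Gamma$ be non-zero. If $\gamma\notin\ell\Z^r$, then
$N(p\gamma)>9(t-\ell^2)>4t$, whence $N(u+p\gamma)>t$. If $\gamma\in\ell\Z^r$,
then the non-zero coordinates of $p\gamma$ have absolute value at
least~$3\ell$, while those of $u$ have absolute value less than~$\ell$; again
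$N(u+p\gamma)>t$. In particular the elements of $U\cap\Gamma$ have distinct
images in the $\F_p$-vector space $\Gamma/p\Gamma$.

\smallskip\noi\underline{Choice of the vectors}.
We choose $u_1,\dots,u_n\in U\cap\Gamma$ one after the other, so that
\begin{equation}\label{eqn:avoid}
\sum_jc_ju_j\not\equiv\ell\zeta\pmod{p\Gamma}
\end{equation}
for every $\zeta\in Z$ and every $c\in\F_p^n$ of weight between $1$ and~$s$.
When $u_j$ is to be chosen, we have to consider the words $c$ whose last
non-zero entry is~$c_j$. There are at most $(pn)^s$ of them. Each pair
$(c,\zeta)$ excludes one class modulo~$p\Gamma$, hence at most one element of
$U\cap\Gamma$. By \eqref{eqn:supply} a choice is possible.

Now set $F=\frac1\ell\Gamma$ and $h_j=u_j/(p\ell)$. Since $\Gamma$ is good, the
vectors of $F\smallsetminus\Z^r$ have norm larger than $2p^2-2$, which
gives~(a). Assertion~(b) holds because $u_j$ has norm~$t$ and is shortest in
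$u_j+p\Gamma$.

For (c), let $y\in\sum_jc_jh_j+F$ and suppose that $N(y)\le2-2/p^2$. Then
$p\ell y\in\Gamma\cap Y$, so that $p\ell y=\ell\zeta$ with $\zeta\in\Z^r$. We
have $N(\zeta)\le2p^2$, hence $\zeta\in Z$. As
$p\ell y\equiv\sum_jc_ju_j\pmod{p\Gamma}$, this contradicts~\eqref{eqn:avoid}.
\end{proof}

\section{Extreme counterexamples}\label{sec:examples}

The remaining assertions follow from a single construction.

\begin{prop}\label{prop:construction}
Let $K\ge1$, $T\ge2$ and $n\ge2$ be integers with
$$n>R:=640\,K\,T\,p_T^2\,P_T^2\,\log_2n\,.$$
There are an extreme $n$-dimensional lattice $\Lb$ of minimum~$2$, generated by
its minimal vectors, and a sublattice $\Lb_0$ of rank at most~$R$, with the
following property. Every vector of $\Lb$ of norm at most $2K$ lies in
$\Lb_0+p_i\Lb$ for all but at most $K$ of the subscripts $i=1,\dots,T$.
\end{prop}

\begin{proof}
Write $P=P_T$ and $s=2KP^2$. For $i=1,\dots,T$, apply
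Proposition~\ref{prop:aux} to $p_i$, $s$ and~$n$. We obtain a lattice
$F_i\subset\Q^{r_i}$ and vectors $h_{ij}$. Since $r_1+\dots+r_T\le R<n$, we may
write
$$\R^n=\R^m\perp\R^{r_1}\perp\dots\perp\R^{r_T}$$
with $m\ge1$. Let $e_1,\dots,e_m$ be the standard basis of~$\R^m$, and let
$D_n\subset\Z^n$ be the lattice of vectors with even coordinate sum. We set
$$v_{ij}=\frac{e_j}{p_i}+h_{ij}\quad(1\le i\le T,\ 1\le j\le m),\qquad
\Lb=D_n+\sum_{i,j}\Z\,v_{ij}\,.$$
This is a lattice in~$\Q^n$. By (b), it is generated by vectors of norm~$2$,
namely the roots of $D_n$ and the~$v_{ij}$.

All coordinates of vectors of $\Lb$ have odd denominators. On such vectors the
coordinate sum modulo~$2$ is a homomorphism, and it agrees with the norm
modulo~$2$. It vanishes on our generators, so that $\Lb\cap\Z^n=D_n$.

Consider a vector $w=\alpha+\sum c_{ij}v_{ij}$ of~$\Lb$, with $\alpha\in D_n$,
and denote its components by $x,y_1,\dots,y_T$. We have
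$$x_j\in\sum_i\frac{c_{ij}}{p_i}+\Z\,,\qquad
y_i\in\sum_jc_{ij}h_{ij}+F_i\,.$$
Thus $c_{ij}$ is prime to $p_i$ exactly when $p_i$ divides the denominator
of~$x_j$. Let $I(w)$ be the set of subscripts $i$ for which this happens for
some~$j$.

Suppose that $N(w)\le2K$. Since $x\in\frac1P\Z^m$, at most $s$ coordinates of
$x$ are non-zero. By (c),
\begin{equation}\label{eqn:cost}
N(y_i)>2-2/p_i^2\qquad\text{for all }i\in I(w)\,.
\end{equation}
As $\sum_i2/p_i^2<1$, we obtain
\begin{equation}\label{eqn:types}
N(w)>2\abs{I(w)}-1\,.
\end{equation}

We now show that the minimum is~$2$. Let $w\ne0$ and $N(w)\le2$. By
\eqref{eqn:types} there are two cases.

\smallskip\noi\underline{Case 1: $I(w)=\emptyset$}.
Then $x\in\Z^m$, and $y_i\in F_i$ for every~$i$. By (a) we have $w\in\Z^n$.
Hence $w\in D_n$ and $N(w)=2$.

\smallskip\noi\underline{Case 2: $I(w)=\{i\}$}.
Then $x$ is a non-zero vector of $\frac1{p_i}\Z^m$, and $N(x)<2/p_i^2$ by
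\eqref{eqn:cost}. So $x=\pm e_j/p_i$ for some~$j$, and consequently
$y_i\in\pm h_{ij}+F_i$. By (b) we get $N(w)\ge1/p_i^2+N(h_{ij})=2$.

\smallskip
Thus $\min\Lb=2$, and $\Lb$ is generated by its minimal vectors. It contains
the extreme lattice $D_n$ (see \cite[Chapter~4]{m03}), which has the same
dimension and the same minimum. For every linear map $g$ of determinant~$1$
close to the identity we therefore have
$$\min g\Lb\le\min gD_n\le2\,.$$
Hence $\Lb$ is extreme, and it is perfect by Voronoi's theorem.

Finally let $\pi$ be the projection to~$\R^m$, and set $\Lb_0=\Lb\cap\ker\pi$.
The rank of $\Lb_0$ is at most~$R$, and $\pi(\Lb)=\frac1P\Z^m$. If
$i\notin I(w)$, then
$$\pi(w)\in\frac{p_i}P\,\Z^m=p_i\,\pi(\Lb)\,,$$
that is, $w\in\Lb_0+p_i\Lb$. When $N(w)\le2K$, inequality \eqref{eqn:types}
gives $\abs{I(w)}\le K$, as required.
\end{proof}

\subsection*{Proof of the upper bound in Theorem~\ref{thm:main}}
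Apply Proposition~\ref{prop:construction} with $T=K+1$, which is possible for
large~$n$. Every vector of norm at most $K\min\Lb$ lies in one of the $T$
lattices $\Lb_0+p_i\Lb$. The image of $\Lb_0+p_i\Lb$ in $\Lb/p_i\Lb$ has
dimension at most~$R$, so it contains at most $R$ vectors of any given basis.
Hence
$$b_K(\Lb)\le TR=640\,K(K+1)^2\,p_{K+1}^4\,P_K^2\,\log_2n\,.$$
This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection*{Proof of Theorem~\ref{thm:index}}
Take $K=1$, and let $T$ be the largest integer with
$P_T\le\sqrt n/(\log n)^3$. By Chebyshev's estimates, $T$ and $p_{T+1}$ are
$O(\log n)$. Hence $P_T\ge c'\sqrt n/(\log n)^4$ for some $c'>0$, and
$R=O(n/\log^2n)$. So Proposition~\ref{prop:construction} applies for large~$n$.

Let $\Lb'$ be generated by $n$ independent minimal vectors of~$\Lb$, and let
$n_i$ be the number of these vectors which are not in $\Lb_0+p_i\Lb$. Since
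$K=1$, we have $\sum_in_i\le n$. The image of $\Lb'$ in $\Lb/p_i\Lb$ has
dimension at most $R+n_i$. The $p_i$-adic valuation of $[\Lb:\Lb']$ is thus at
least $n-R-n_i$, and
$$[\Lb:\Lb']\ge\prod_{i=1}^Tp_i^{\,n-R-n_i}
\ge P_T^{-R}\Bigl(\frac{P_T}{p_T}\Bigr)^n.$$
Since $P_T^R=e^{O(n/\log n)}$, the theorem follows. \qed

\medskip
\noi{\bf Remark.} Two questions are not settled here. For lattices generated by
their minimal vectors, the least value of $b_1$ has order $\log n$, but we have
not determined the constant. It is at least that of Theorem~\ref{thm:wr}, and
the one given by our construction is very large. Secondly, our examples say
nothing about the conjecture, attributed to Voronoi, that the facet vectors of
a parallelohedron always contain a basis (see \cite{gar}).

\end{document}
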